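\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ex}{\mathbf{E}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Nearly Maximally Recoverable Grid Codes\\ over Constant-Size Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The grid-like topology $T_{m\times n}(a,b,h)$ of Gopalan et al.\ has $a$ parity checks per column, $b$ per row, and $h$ global checks. A maximally recoverable (MR) code corrects every erasure pattern that any code with this topology corrects. MR codes can require fields of exponential size, and for general $a,b$ no efficient description of the patterns is known. We show that a small number of additional row and column checks removes the need for large fields.
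\begin{itemize}
\item For every $\eps>0$ there is a field of \emph{constant} size over which, for all $m,n,a,b,h$, a random code with $\lceil\eps m\rceil$ more checks per column and $\lceil\eps n\rceil$ more per row corrects \emph{every} pattern that an MR code for $T_{m\times n}(a,b,h)$ corrects. On square grids size $2^{O(\eps^{-2}\log(1/\eps))}$ suffices, and size $2^{\Omega(1/\eps)}$ can be necessary.
\item For patterns with a bounded number of erasures in each row and column, one additional check per row and column brings the field size down to a polynomial.
\item For $h=0$ we give explicit array codes over alphabets of constant size that lose $O(\eps)$ in rate and correct every pattern that is correctable in characteristic zero.
\end{itemize}
The proofs do not use any description of the correctable patterns.
\end{abstract}

\section{Introduction}

Large storage systems arrange their machines in a grid and protect data by parity checks along the rows and columns, so that common failures can be repaired locally. Gopalan, Hu, Kopparty, Saraf, Wang and Yekhanin~\cite{GHKSWY} modelled these layouts by the topologies $T_{m\times n}(a,b,h)$. They asked how the reliability of such a code trades off against the size of its field, which governs the cost of encoding and decoding.

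They studied the end of this tradeoff where reliability is as high as the topology permits, called maximal recoverability, and proved that it needs fields of super-polynomial size. Exponential lower bounds are now known, both for $T_{n\times n}(1,1,1)$~\cite{KLR} and for tensor product codes~\cite{BDG}. Gopalan et al.\ anticipated that for some topologies one would have to settle for another point on the tradeoff. The question is then how much must be given up to get a small field.

\subsection{Paying with parity checks}

We keep the whole guarantee of an MR code for $T_{m\times n}(a,b,h)$, and pay with additional row and column checks. For $h=0$, doubling $a$ and $b$ is enough: a product of two Reed--Solomon codes then succeeds by iterative row-column decoding (see Section~\ref{sec:topologies}). This roughly doubles the storage overhead.

Doing better runs into two difficulties. First, the patterns to be corrected are not understood. The characterization conjectured in~\cite{GHKSWY} is false~\cite{HPYW}, and the problem is equivalent to that of generic bipartite rigidity~\cite{BDGGL}. Second, the obvious union bound fails badly. On an $n\times n$ grid with $a=b=n/3$ there are $2^{\Omega(n^2)}$ correctable patterns. A random code over $\F_q$ with $k$ additional checks per row and column fails on some of them with probability $q^{-O(k)}$, because one word of low weight in the row code is enough. Small fields are known to suffice when the number of rows is bounded~\cite{GZ,AGL,BDGZ}, but those bounds grow exponentially with the number of rows. For square grids and $k=\eps n$ we know of no earlier bound that is better than exponential.

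We prove that a field of constant size suffices, for grids of every shape and for any number of global checks. We also give a quantitative tradeoff, a lower bound, and an explicit construction of array codes.

\subsection{Outline}

Section~\ref{sec:topologies} gives the definitions and Section~\ref{sec:results} states the theorems. Section~\ref{sec:square} contains the main argument, which is strongest on square grids. Section~\ref{sec:shapes} extends it to all shapes. Section~\ref{sec:explicit} gives the explicit construction and Section~\ref{sec:lower} the lower bound. Open problems are listed in Section~\ref{sec:open}. Appendix~\ref{sec:related} discusses related work and the origin of the tools we use.

\subsection{Notation}
\begin{itemize}
\item $[n]=\{1,\dots,n\}$. A \emph{pattern} is a set $F\subseteq[m]\times[n]$ of cells. Its $j$-th column is $F_j=\{i:(i,j)\in F\}$. A \emph{line} is a row or a column.
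\item $\supp X$ is the set of cells at which the matrix $X$ is nonzero.
\item For a subspace $U\subseteq\F^m$ and a set $I\subseteq[m]$, $U[I]$ is the space of vectors of $U$ supported in $I$.
\item Random vectors, matrices and linear maps over $\F_q$ are uniform and independent unless we say otherwise.
\end{itemize}

\section{Grid-like topologies}\label{sec:topologies}

\begin{definition}[\cite{GHKSWY}]
An instantiation of $T_{m\times n}(a,b,h)$ over a field $\F$ consists of matrices $A\in\F^{a\times m}$ and $B\in\F^{b\times n}$ and a linear map $\Gamma:\F^{m\times n}\to\F^h$. Its code is
\[
\{X\in\F^{m\times n}\;:\;AX=0,\quad XB^{\top}=0,\quad \Gamma(X)=0\}.
\]
The code corrects a pattern $E$ if no nonzero codeword is supported in $E$. The pattern is correctable for the topology in characteristic $p$ if some instantiation over a field of characteristic $p$ corrects it.
\end{definition}

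The rows of $A$ are the \emph{column checks} and the rows of $B$ are the \emph{row checks}. Gopalan et al.\ work in characteristic $2$. We allow any characteristic and any nonnegative integers $a,b,h$.

\begin{definition}
A code over $\F$ \emph{covers} $T_{m\times n}(a,b,h)$ if it corrects every pattern that is correctable for that topology in the characteristic of $\F$.
\end{definition}

Thus an MR code is an instantiation that covers its own topology. We study instantiations of $T_{m\times n}(a+k_1,b+k_2,h)$ that cover $T_{m\times n}(a,b,h)$. Their rate is below that of an MR code by at most $k_1/m+k_2/n$.

For a pattern $F$ put
\[
K_F(A,B)=\{X:\supp X\subseteq F,\ AX=0,\ XB^\top=0\},\qquad N_F(A,B)=\dim K_F(A,B).
\]
With the characteristic fixed, let $\nu_{a,b}(F)$ be the least value of $N_F(A,B)$ over all fields and all $A,B$ with $a$ and $b$ rows. It is attained when the entries are indeterminates, and hence also over every infinite field. For a subspace $U\subseteq\F^m$ put
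\[
\phi_F(U)=\sum_{j=1}^n\dim U[F_j].
\]
The following basic facts are proved in Appendix~\ref{sec:more}.

\begin{proposition}\label{prop:basic}
Let $F\subseteq[m]\times[n]$.
\begin{enumerate}
\item $F$ is correctable for $T_{m\times n}(a,b,h)$ if and only if $\nu_{a,b}(F)\le h$. Adding a cell to $F$ raises $N_F(A,B)$ by at most one.
\item If $B$ has $b$ rows, then $\phi_F(U)-b\dim U\le N_F(A,B)$ for every subspace $U\subseteq\ker A$.
\item Over an algebraically closed field, for every $A$ and $b$ there is a matrix $B$ with $b+m$ rows such that $N_F(A,B)\le\max_{U\subseteq\ker A}\,(\phi_F(U)-b\dim U)$.
\end{enumerate}
\end{proposition}

A pattern that is correctable for $T_{m\times n}(a,b,0)$ and meets $u$ rows and $v$ columns has at most $av+bu$ cells, since only that many equations involve it. If it is nonempty, it therefore has a nonempty column with at most $2a$ cells or a nonempty row with at most $2b$ cells. This is the factor-two solution mentioned in the introduction.

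\section{Statements of the results}\label{sec:results}

\subsection{Fields of constant size}

Our main theorem applies to every grid-like topology and every sufficiently large field, including those of characteristic $2$.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that the following holds. Let $0<\eps\le1/2$ and let $q\ge(1/\eps)^{C/\eps^6}$ be a prime power. For all $m\le n$ and all $a,b,h$, a random instantiation of
\[
T_{m\times n}\bigl(a+\lceil\eps m\rceil,\ b+\lceil\eps n\rceil,\ h\bigr)
\]
over $\F_q$ covers $T_{m\times n}(a,b,h)$ with probability at least $1-2^{-m}$.
\end{theorem}

No global checks are added, and the loss in rate is at most $4\eps$ once $m\ge1/\eps$. We derive the theorem from the following tradeoff, which has a better exponent when $m=\Theta(n)$.

\begin{theorem}\label{thm:square}
Let $m\le n$, $1\le k\le n$ and $q\ge(2n/k)^{800(n/k)^2}$. A random instantiation of $T_{m\times n}(a+k,b+k,h)$ over $\F_q$ covers $T_{m\times n}(a,b,h)$ with probability at least $1-2^{-n}$.
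\end{theorem}

\subsection{One additional check}

When $a$ and $b$ are small, $\eps n$ additional checks are too many. In this range our bound depends on the number of erasures per line.

\begin{theorem}\label{thm:sparse}
Let $m\le n$, $1\le k\le\Delta$ and $q\ge(2n)^{30(\Delta/k)^2}$. With probability at least $1-(2n)^{-\Delta}$, a random instantiation of $T_{m\times n}(a+k,b+k,h)$ over $\F_q$ corrects every pattern that is correctable for $T_{m\times n}(a,b,h)$ and has at most $\Delta$ cells in each line.
\end{theorem}

For $k=1$ and constant $\Delta$ the field has polynomial size. With $k=0$ this is impossible already for $a=b=h=1$ and $\Delta=2$, because the lower bounds of~\cite{GHKSWY,KLR} use only simple cycles.

\subsection{Explicit array codes}

In an array code each cell of the grid stores a block of field elements. Formally, let $E^{(s,t)}\subseteq[ms]\times[nt]$ be the pattern obtained from $E$ by replacing each cell with an $s\times t$ block.

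\begin{theorem}\label{thm:explicit}
For every $\eps>0$ there is an integer $S$ such that the following holds for every sufficiently large fixed prime $p$. Given $a\le m$ and $b\le n$, one can construct in deterministic time $\mathrm{poly}(m,n)$ an instantiation of $T_{mS\times nS}(a',b',0)$ over $\F_p$, with
\[
a'\le(a+\eps m)S,\qquad b'\le(b+\eps n)S,
\]
that corrects $E^{(S,S)}$ for every pattern $E$ correctable for $T_{m\times n}(a,b,0)$ in characteristic zero.
\end{theorem}

This is a product code on the $m\times n$ grid over an alphabet of size $p^{S^2}$, which can be taken to depend only on $\eps$. Unlike Theorem~\ref{thm:main}, it uses array codes, and its benchmark is characteristic zero.

\subsection{A lower bound}

The logarithm of the field size in Theorem~\ref{thm:main} has to grow polynomially with $1/\eps$.

\begin{theorem}\label{thm:lower}
Let $m\ge3a$, $n\ge2b$, $1\le k<a/2$ and $k\le b/100$. If an instantiation of $T_{m\times n}(a+k,b+k,0)$ over $\F_q$ covers $T_{m\times n}(a,b,0)$, then $q\ge(n/b)^{b/(5k)}$.
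\end{theorem}

For $m=n$, $a=b=n/3$ and $k=\eps n$ with $\eps\le1/300$, the least possible field size therefore lies between $2^{\Omega(1/\eps)}$ and $2^{O(\eps^{-2}\log(1/\eps))}$.

\section{Random codes on square grids}\label{sec:square}

A code fails to cover the topology exactly when it has a nonzero codeword with correctable support. We sort these codewords by their rank $d$ as matrices. For $k=\eps n$ the proof has three steps.
\begin{enumerate}
\item A fixed pattern that is close to a correctable one has $N_F\le h$ with probability $3/4$, even over a small field.
\item Any pattern with this property supports a codeword of rank $d$ with probability only $2^{O(n)}q^{-\Omega(\eps^2dn)}$, once a few more checks are added.
\item The supports of all matrices of rank $d$ can be approximated from above by few enough patterns to allow a union bound.
\end{enumerate}

\subsection{A single pattern}

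\begin{lemma}\label{lem:rank}
Let $M(z)$ be a matrix of linear forms over $\F_q$, of rank $r$ over the field of rational functions. At a random point $z$ over $\F_q$ its expected rank is at least $(1-1/q)r$.
\end{lemma}

\begin{proof}
Let $f$ be a nonzero $r\times r$ minor. At a point where the rank is $r-c$, the polynomial $f$ vanishes with multiplicity at least $c$. The average multiplicity of a nonzero polynomial over all points with coordinates in $\F_q$ is at most its degree divided by $q$~\cite{DKSS}, and $\deg f\le r$.
\end{proof}

The system defining $K_F(A,B)$ has $|F|$ unknowns, and its coefficients are entries of $A$ and $B$. So for random $A,B$ with $a$ and $b$ rows,
\begin{equation}\label{eq:mean}
N_F(A,B)-\nu_{a,b}(F)\ge0\qquad\text{and}\qquad\Ex\,[N_F(A,B)-\nu_{a,b}(F)]\le mn/q .
\end{equation}
The next lemma shows how quickly additional checks shrink a space of matrices.

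\begin{lemma}\label{lem:extra}
Let $K$ be a space of $m\times n$ matrices over $\F$. Let $r_1$ and $r_2$ be the ranks on $K$ of the maps $X\mapsto\alpha^\top X$ and $X\mapsto X\beta$, where $\alpha,\beta$ are vectors of indeterminates.
\begin{enumerate}
\item $\dim K\le r_1r_2$.
\item Suppose $\F$ is infinite and $\dim K<(\ell_1+1)(\ell_2+1)$ for integers $\ell_1,\ell_2\ge0$. Then there are $\ell_1$ column checks and $\ell_2$ row checks such that $0$ is the only element of $K$ satisfying all of them.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $K_i$ consist of the matrices in $K$ whose first $i-1$ rows vanish. Reading off row $i$ is a specialization of the first map, so $\dim K_i-\dim K_{i+1}\le r_1$. For each $i$ with $K_i\ne K_{i+1}$ pick $X_i\in K_i\setminus K_{i+1}$. The first nonzero coordinate of $X_i\beta$ is the $i$-th. These vectors are thus independent, and there are at most $r_2$ such indices $i$.

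(2) Put $x=\ell_1+1$ and $y=\ell_2+1$, and use induction on $x+y$. We may assume $\dim K=xy-t>0$, where $t\ge1$. If $r_1>y-t$, one column check leaves a space of dimension less than $(x-1)y$. This forces $x\ge2$, and induction applies. The case $r_2>x-t$ is symmetric. Otherwise $1\le r_1\le y-t$ and $r_2<x$, so $r_1r_2<x(y-t)\le\dim K$, contrary to (1).
\end{proof}

\begin{lemma}\label{lem:single}
Let $F$ be obtained by adding at most $\sigma$ cells to a pattern correctable for $T_{m\times n}(a,b,h)$. Let $\ell\ge1$, and let $A,B$ be random matrices over $\F_q$ with $a+\ell$ and $b+\ell$ rows. Then
\[
\Pr[N_F(A,B)>h]\le\frac4\ell\sqrt{\sigma+mn/q}.
\]
\end{lemma}

\begin{proof}
Reveal the first $a$ rows of $A$ and the first $b$ rows of $B$, and let $K$ be the resulting solution space on $F$. Choose a subspace $K'\subseteq K$ of dimension $D_0=\max(0,\dim K-h)$. Since $\nu_{a,b}(F)\le h+\sigma$, \eqref{eq:mean} gives $\Ex D_0\le\sigma+mn/q$.

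Reveal the remaining checks in $\ell$ rounds, one column check and one row check per round. Let $D_i$ be the dimension of the part of $K'$ that survives $i$ rounds. By Lemma~\ref{lem:extra}(1), one of the two maps has rank at least $\sqrt{D_i}$ on this part. By Lemma~\ref{lem:rank}, the conditional expectation of $D_{i+1}$ is then at most $D_i-\frac12\sqrt{D_i}$. If $D_i\ge1$, concavity bounds the conditional expectation of $\sqrt{D_{i+1}}$ by $\sqrt{D_i}-\frac14$. Hence
\[
\Ex\sqrt{D_{i+1}}\le\Ex\sqrt{D_i}-\tfrac14\Pr[D_\ell>0].
\]
Summing over $i$ gives $\Pr[D_\ell>0]\le\frac4\ell\sqrt{\Ex D_0}$. If $D_\ell=0$, the subspace $K_F(A,B)$ of $K$ meets $K'$ trivially, so its dimension is at most $h$.
\end{proof}

\subsection{The main lemma}

\begin{lemma}\label{lem:main}
Let $F$ be a pattern that meets $w$ lines and has at most $\Delta$ cells in each. Let $1\le k\le\Delta$ and $q^k>(2w)^4$. Suppose that random matrices $A_0,B_0$ over $\F_q$ with $a$ and $b$ rows satisfy
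\[
\Pr[N_F(A_0,B_0)>h]\le1/4 .
\]
Then for every $d\ge1$, the probability that a random instantiation of $T_{m\times n}(a+k,b+k,h)$ has a codeword of rank at least $d$ supported in $F$ is at most
\[
3\cdot2^{w}\,q^{-k^2d/(2\Delta)}.
\]
\end{lemma}

\noindent{\bf High-level idea:} The $k$ additional checks are used twice. First, take any set of pairs $(A,B)$ that is not extremely small. We can sample from it one column at a time so that all but a few columns have high entropy. Replacing the checks by $a$ and $b$ random linear combinations makes these columns uniform, so the resulting solution space on $F$ is small. Second, the $k$ checks that were dropped on each side eliminate all matrices of high rank from a small space.

\medskip
We use the leftover hash lemma~\cite{ILL} in the following form. If $z$ is uniform on a set $G\subseteq\F_q^{c+k}$ and $\Pi$ is an independent random $c\times(c+k)$ matrix, then $(\Pi,\Pi z)$ is within statistical distance $\frac12\sqrt{q^c/|G|}$ of uniform.

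\begin{proof}[Proof of Lemma~\ref{lem:main}]
Let $(A,B,\Gamma)$ be the instantiation. Let $\Pi_1,\Pi_2$ be further random matrices of sizes $a\times(a+k)$ and $b\times(b+k)$. Define
\[
Z=\Bigl\{(A,B)\;:\;\Pr_{\Pi_1,\Pi_2}\bigl[N_F(\Pi_1A,\Pi_2B)>h+kd\bigr]\ge\tfrac12\Bigr\}.
\]
Put $\theta=q^{-k/2}$ and $r=\lfloor kd/\Delta\rfloor$. We claim that
\begin{equation}\label{eq:Z}
\Pr[(A,B)\in Z]\le2^w\theta^{r+1}\le2^wq^{-k^2d/(2\Delta)}.
\end{equation}
The second inequality is immediate. Suppose that the first one fails.

\smallskip\noindent\emph{Sampling from $Z$.} Membership in $Z$ depends only on the $w$ columns of $A$ and $B$ that belong to lines meeting $F$. Call them $z_1,\dots,z_w$. We choose them in turn, independently of $\Pi_1,\Pi_2$. Given $z_1,\dots,z_{l-1}$, let $\mu$ be the probability that a uniform completion lies in $Z$. Let $\mu(z)$ be the same probability after setting $z_l=z$, and let $G=\{z:\mu(z)\ge\mu/2\}$.
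\begin{itemize}
\item If $G$ has density at least $\theta$, choose $z_l$ uniformly from $G$. Call the step \emph{ordinary}.
\item Otherwise call the step \emph{exceptional}. The set $G$ contributes at least $\mu/2$ to the average $\mu$ of $\mu(z)$, so some $z$ has $\mu(z)\ge\mu/(2\theta)$. Let $z_l$ be the first such $z$.
\end{itemize}
The probability $\mu$ stays positive, so the outcome always lies in $Z$. It also stays at most $1$, so there are always at most $r$ exceptional steps.

\smallskip\noindent\emph{Hashing.} At step $l$ write $\Pi$ for whichever of $\Pi_1,\Pi_2$ acts on $z_l$, and let $u_l$ be a fresh random vector of the same length as $\Pi z_l$. Put $y_l=\Pi z_l$ if the step is ordinary and $y_l=u_l$ if it is exceptional. Compare
\[
(y_1,\dots,y_{l-1},y_l,u_{l+1},\dots,u_w)\quad\text{with}\quad(y_1,\dots,y_{l-1},u_l,u_{l+1},\dots,u_w).
\]
Condition on $z_1,\dots,z_{l-1}$, on all $u_i$ with $i\ne l$, and on the other hash matrix. This fixes the type of step $l$ and leaves $\Pi$ uniform. For an exceptional step the two tuples are equal. For an ordinary step they are the same function of $(\Pi,\Pi z_l)$ and of $(\Pi,u_l)$, so their distance is at most $\frac12q^{-k/4}$. Therefore $(y_1,\dots,y_w)$ is within distance $\frac w2q^{-k/4}<\frac14$ of uniform.

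Let $A_0,B_0$ be the matrices with columns $y_l$. By the hypothesis, $\Pr[N_F(A_0,B_0)>h]<\frac12$. On the other hand, let $(A,B)\in Z$ be the sampled pair. The systems defining $K_F(A_0,B_0)$ and $K_F(\Pi_1A,\Pi_2B)$ differ only in the coefficients of the unknowns on exceptional lines. There are at most $r\Delta\le kd$ of these, so
\[
N_F(A_0,B_0)\ge N_F(\Pi_1A,\Pi_2B)-kd .
\]
By the definition of $Z$, this exceeds $h$ with probability at least $\frac12$. The contradiction proves~\eqref{eq:Z}.

\smallskip\noindent\emph{Eliminating high rank.} Return to the uniform instantiation, and let $\mathcal B$ be the event that it has a codeword of rank at least $d$ supported in $F$. Since $\Pi_1,\Pi_2$ are independent of it,
\[
\Pr[\mathcal B\text{ and }(A,B)\notin Z]\le2\Pr[\mathcal B\text{ and }N_F(\Pi_1A,\Pi_2B)\le h+kd].
\]
Condition on $\Pi_1,\Pi_2,\Pi_1A,\Pi_2B$. Every codeword supported in $F$ lies in the now fixed space $K_F(\Pi_1A,\Pi_2B)$, which we may assume has at most $q^{h+kd}$ elements. Fix one of them, $X$, of rank at least $d$. The matrix $A$ is a fixed matrix plus a random matrix with columns in $\ker\Pi_1$, and $\dim\ker\Pi_1\ge k$. So $\Pr[AX=0]\le q^{-kd}$. Independently, $\Pr[XB^\top=0]\le q^{-kd}$ and $\Pr[\Gamma(X)=0]=q^{-h}$. A union bound over $X$ shows that the right side above is at most $2q^{-kd}$. Adding~\eqref{eq:Z} and using $k\le\Delta$ completes the proof.
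\end{proof}

\subsection{Supports of low-rank matrices}

R\'onyai, Babai and Ganapathy~\cite{RBG} proved that polynomials in $N$ variables whose degrees sum to at most $M$ have at most $\binom{M+N}{N}$ zero patterns, over any field. This bounds the number of exact supports.

\begin{lemma}\label{lem:count}
Let $1\le d\le m\le n$, and consider $m\times n$ matrices of rank $d$ over a fixed field.
\begin{enumerate}
\item They have at most $(6n/d)^{2dn}$ distinct supports.
\item At most $(2n)^{10d\Delta}$ of these supports have at most $\Delta$ cells in every line. Each such support meets at most $2d\Delta$ lines.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $X_{ij}=\langle x_i,y_j\rangle$ with $x_i,y_j\in\F^d$. These are $mn$ quadratics in $N=d(m+n)$ variables, and $\binom{2mn+N}{N}\le(e(1+n/d))^N\le(6n/d)^{2dn}$.

(2) Choose $d$ rows $I$ and $d$ columns $J$ with $X_{I,J}$ invertible. Then
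\[
\det(X_{I,J})\,X_{ij}=X_{i,J}\,\mathrm{adj}(X_{I,J})\,X_{I,j}.
\]
Every nonzero row is thus nonzero on $J$, and every nonzero column is nonzero on $I$. This gives the bound on the number of lines. There are at most $n^{2d}(2n)^{2d\Delta}$ ways to choose $I$, $J$ and the supports of these $2d$ lines. The right sides are then polynomials of degree $d+1$ in at most $2d\Delta$ variables, and have at most $(3n^3)^{2d\Delta}$ zero patterns. The product is at most $(6n^5)^{2d\Delta}\le(2n)^{10d\Delta}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
If the code fails, it has a codeword of some rank $d\ge1$ whose support $F$ is correctable and has at most $\Delta$ cells per line. For each such $F$, \eqref{eq:mean} and Markov's inequality give $\Pr[N_F(A_0,B_0)>h]\le n^2/q\le1/4$. Also $q>(4n)^4$, so Lemma~\ref{lem:main} applies. With Lemma~\ref{lem:count}(2), the probability of failure is at most
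\[
\sum_{d\ge1}(2n)^{10d\Delta}\cdot3\cdot4^{d\Delta}(2n)^{-15d\Delta}\le3\sum_{d\ge1}(2n)^{-3d\Delta}\le(2n)^{-\Delta}.\qedhere
\]
\end{proof}

Over a field of constant size, the count in Lemma~\ref{lem:count}(1) is too large when $d\ll n$. We replace the supports by slightly larger patterns that have short descriptions.

\begin{lemma}\label{lem:sample}
Let $V_1,\dots,V_N$ be subspaces of a $d$-dimensional space, and let $V$ be the sum of $s$ of them, chosen uniformly and independently. Then $V$ is the sum of at most $d$ of the chosen subspaces, and the expected number of $i$ with $V_i\not\subseteq V$ is at most $Nd/(s+1)$. The same holds with intersections in place of sums and the inclusion reversed.
\end{lemma}

\begin{proof}
Any list of subspaces has a sublist of length at most $d$ with the same sum. So among $s+1$ samples, at most $d$ are not contained in the sum of the others. By symmetry the last sample is one of them with probability at most $d/(s+1)$. For intersections, pass to annihilators.
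\end{proof}

\begin{lemma}\label{lem:containers}
For $s\ge d\ge1$ there is a family of at most $q^{ds}(es/d)^{d(m+n+s)}$ patterns with the following property. For every $X\in\F_q^{m\times n}$ of rank $d$, some member $F$ contains $\supp X$ and has at most $2mnd/(s+1)$ other cells.
\end{lemma}

\begin{proof}
Write $X_{ij}=\langle x_i,y_j\rangle$ with $x_i,y_j\in\F_q^d$. Choose columns $j_1,\dots,j_s$ and put
\[
Y_i=\mathrm{span}\{y_{j_l}:X_{ij_l}=0\}.
\]
Then $x_i$ is orthogonal to $Y_i$. For each $i$, apply Lemma~\ref{lem:sample} to the subspaces equal to $\mathrm{span}(y_j)$ if $X_{ij}=0$ and to $0$ otherwise. For some choice of the columns, at most $mnd/(s+1)$ cells have $X_{ij}=0$ and $y_j\notin Y_i$.

Next choose rows $i_1,\dots,i_s$ and put
\[
Y'_j=\bigcap\{Y_{i_l}:y_j\in Y_{i_l}\},
\]
where an empty intersection is $\F_q^d$. Then $y_j\in Y'_j$. For each $j$, apply Lemma~\ref{lem:sample} to the subspaces equal to $Y_i$ if $y_j\in Y_i$ and to $\F_q^d$ otherwise. For some choice of the rows, at most $mnd/(s+1)$ cells have $y_j\in Y_i$ and $Y'_j\not\subseteq Y_i$.

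Let $F=\{(i,j):Y'_j\not\subseteq Y_i\}$. Outside $F$ we have $y_j\in Y_i$ and hence $X_{ij}=0$. Every cell of $F$ with $X_{ij}=0$ was counted in one of the two steps.

It remains to count the possible $F$. There are $q^{ds}$ choices for $y_{j_1},\dots,y_{j_s}$. Given these, each of $Y_1,\dots,Y_m$ and $Y_{i_1},\dots,Y_{i_s}$ is specified by a subset of $[s]$ of size at most $d$. Given those, so is each of $Y'_1,\dots,Y'_n$. There are at most $(es/d)^d$ such subsets.
\end{proof}

\subsection{The union bound}

\begin{proof}[Proof of Theorem~\ref{thm:square}]
For $k=1$ use Theorem~\ref{thm:sparse} with $\Delta=n$. Let $k\ge2$, and put $\lambda=n/k$ and $\ell=\lfloor k/2\rfloor\ge k/3$.

For $1\le d\le m$ put $s=\lfloor10^4\lambda^2d\rfloor$. If $s\le n/(16\lambda^2)$, let $\mathcal F_d$ be the family from Lemma~\ref{lem:containers}. Its size is at most $q^{dn/(16\lambda^2)}(3\cdot10^4\lambda^2)^{3dn}$. Otherwise $6n/d\le10^6\lambda^4$, and we let $\mathcal F_d$ be the family of exact supports from Lemma~\ref{lem:count}(1). In both cases
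\[
|\mathcal F_d|\le q^{dn/(16\lambda^2)}(2\lambda)^{45dn},
\]
and the support of each matrix of rank $d$ lies in a member of $\mathcal F_d$ with at most $\sigma=k^2/5000$ other cells.

Keep only the members that arise from a correctable pattern by adding at most $\sigma$ cells. If the code fails, then for some $d$ it has a codeword of rank $d$ supported in a remaining member of $\mathcal F_d$.

Let $F$ be a remaining member. Since $mn/q\le\sigma$, Lemma~\ref{lem:single} shows that random matrices with $a+\ell$ and $b+\ell$ rows have $N_F>h$ with probability at most $4k/(50\ell)<1/4$. Apply Lemma~\ref{lem:main} with $(a+\ell,\,b+\ell,\,k-\ell)$ in place of $(a,b,k)$, and with $\Delta=n$ and $w\le2n$. Its condition on $q$ holds because $q^{k-\ell}\ge q^{k/2}\ge2^{400n}$. So $F$ supports a codeword of rank $d$ with probability at most $3\cdot4^nq^{-dn/(8\lambda^2)}$. Since $q^{1/(16\lambda^2)}\ge(2\lambda)^{50}$, the probability of failure is at most
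\[
\sum_{d\ge1}3\cdot4^n(2\lambda)^{-5dn}\le2^{-n}.\qedhere
\]
\end{proof}

\section{Grids of every shape}\label{sec:shapes}

When $n\gg m$, the column code has too little randomness for a union bound over patterns with $n$ columns. We show that it is enough for it to handle patterns with $O_\eps(m)$ columns. The reason is that correctability survives random sampling of the columns.

\begin{lemma}\label{lem:columns}
Let $F$ be correctable for $T_{m\times n}(a,b,h)$, with $b\le n$. Let $F'$ be the $m\times L$ pattern formed by $L$ columns of $F$, chosen uniformly and independently. For every integer $\tau\ge1$ and $b'=\lceil bL/n\rceil+\tau+m$,
\[
\Ex\,\nu_{a,b'}(F')\le\frac{Lh}{n}+\frac{Lm}{\tau}.
\]
\end{lemma}

\begin{proof}
Choose $A,B$ over an algebraically closed field with $N_F(A,B)\le h$. All subspaces below lie in $\ker A$. By Proposition~\ref{prop:basic}(2), $\phi_F(U)\le h+b\dim U$ for every $U$.

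For a list $J$ of columns and an integer $c$, put
\[
f_{J,c}(U)=\sum_{j\in J}\dim U[F_j]-c\dim U .
\]
This function is supermodular: $f(U+U')+f(U\cap U')\ge f(U)+f(U')$. So it has a largest maximizer $U_{J,c}$. Suppose $f,f'$ are two such functions and $f'-f$ is nondecreasing under inclusion. Their largest maximizers $U,U'$ satisfy
\[
f'(U+U')-f'(U')\ge f'(U)-f'(U\cap U')\ge f(U)-f(U\cap U')\ge0,
\]
and hence $U\subseteq U'$.

Let $J=(j_1,\dots,j_L)$ be the sample and let $J_l$ be $J$ without its $l$-th entry. Both $\dim U[F_j]$ and $\dim U-\dim U[F_j]$ are nondecreasing in $U$. It follows that
\[
U_{J,c+1}\subseteq U_{J_l,c}\subseteq U_{J,c}.
\]
Put $D_c=\Ex\dim U_{J,c}$. The middle space is independent of $j_l$, so
\[
\Ex\dim U_{J,c+1}[F_{j_l}]\le\frac1n\,\Ex\,\phi_F(U_{J_l,c})\le\frac{h+bD_c}{n}.
\]
Sum over $l$. For $c\ge bL/n$ we get
\[
\Ex\max_Uf_{J,c+1}(U)\le\frac{Lh}n+\frac{bL}{n}D_c-(c+1)D_{c+1}\le\frac{Lh}n+L\,(D_c-D_{c+1}).
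\]
The numbers $D_c$ are nonincreasing and lie in $[0,m]$. So one of the $\tau$ integers $c$ starting at $\lceil bL/n\rceil$ has $D_c-D_{c+1}\le m/\tau$. As $c+1+m\le b'$, Proposition~\ref{prop:basic}(3) gives $\nu_{a,b'}(F')\le\max_Uf_{J,c+1}(U)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put
\begin{gather*}
\ell_1=\bigl\lfloor\lceil\eps m\rceil/2\bigr\rfloor,\qquad k=\lceil\eps m\rceil-\ell_1,\qquad \ell_2=\lfloor\eps n/4\rfloor,\\
a_1=a+\ell_1,\qquad b_1=b+\ell_2,\qquad \tau=\lceil8m/\eps\rceil,\qquad L=\lceil16\tau/\eps\rceil .
\end{gather*}
Then $\eps m/2\le k\le m$ and $L/k=O(\eps^{-3})$. For large $C$ we thus have $q\ge(2L/k)^{800(L/k)^2}$. If $n\le L$, Theorem~\ref{thm:square} gives the result, since further checks can only help. Assume $n>L$.

\smallskip\noindent\emph{The column code.} The matrix $A$ has $a_1+k$ rows. We claim that, except with probability $2^{-m-1}$, every $F$ correctable for $T_{m\times n}(a_1,b_1,h)$ and every nonzero $U\subseteq\ker A$ satisfy
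\begin{equation}\label{eq:column}
\phi_F(U)\le h+(b+\eps n/2)\dim U .
\end{equation}
This is trivial if $b_1>n$. Otherwise put $b'=\lceil b_1L/n\rceil+\tau+m$, and apply Theorem~\ref{thm:square} to $T_{m\times L}(a_1,b',h')$ for each $h'\in\{0,\dots,mL\}$. Except with probability $(mL+1)2^{-L}\le2^{-m-1}$, for every $h'$ the matrix $A$ extends to an instantiation of $T_{m\times L}(a_1+k,b'+k,h')$ that covers this topology. Then Proposition~\ref{prop:basic}(2) gives, for every $m\times L$ pattern $F'$,
\[
\phi_{F'}(U)\le\nu_{a_1,b'}(F')+(b'+k)\dim U .
\]
Average this over samples $F'$ of $L$ columns of $F$, use Lemma~\ref{lem:columns}, and multiply by $n/L$:
\[
\phi_F(U)\le h+\frac{nm}{\tau}+\Bigl(b_1+\frac nL(1+\tau+m+k)\Bigr)\dim U .
\]
Here $nm/\tau\le\eps n/8$ and $\frac nL(1+\tau+m+k)\le2n\tau/L\le\eps n/8$. Since $b_1\le b+\eps n/4$ and $\dim U\ge1$, the claim follows.

\smallskip\noindent\emph{The row code.} Fix $A$ satisfying~\eqref{eq:column}. We count the matrices $X$ of rank $d\ge1$ with $AX=0$ whose support is correctable for $T_{m\times n}(a,b,h)$. There are at most $q^{md}$ choices for the column space $U$ of $X$.

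Put $s=\lfloor8d/\eps^2\rfloor$. For a set $I$ of at most $s$ rows, define
\begin{align*}
V_j&=\{x\in U:x_i=0\text{ for all }i\in I\text{ with }X_{ij}=0\},\\
F&=\{(i,j):x_i\ne0\text{ for some }x\in V_j\}.
\end{align*}
Column $j$ of $X$ lies in $V_j$, so $F\supseteq\supp X$. By Lemma~\ref{lem:sample} for intersections, some choice of $I$ has
\[
|F\setminus\supp X|\le\frac{mnd}{s+1}<\frac{\eps^2mn}8\le(\ell_1+1)(\ell_2+1).
\]
Take a code for $T_{m\times n}(a,b,h)$ over an infinite field that corrects $\supp X$. Its codewords supported in $F$ form a space of dimension at most $|F\setminus\supp X|$. By Lemma~\ref{lem:extra}(2), $F$ is correctable for $T_{m\times n}(a_1,b_1,h)$, so~\eqref{eq:column} applies to it.

Given $U$, there are at most $2^m(es/d)^{dn}\le(44/\eps^2)^{dn}$ possibilities for $F$. Given $U$ and $F$, there are at most $q^{\phi_F(U)}$ possibilities for $X$. Each $X$ satisfies the random row and global checks with probability at most $q^{-(b+\eps n)d-h}$. Since $m\le\eps n/4$, the probability that some $X$ does so is at most
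\[
\sum_{d\ge1}q^{md}(44/\eps^2)^{dn}q^{-\eps nd/2}\le\sum_{d\ge1}\bigl(44\,\eps^{-2}q^{-\eps/4}\bigr)^{dn}\le2^{-n-1}.
\]
The two failure probabilities add up to at most $2^{-m}$.
\end{proof}

\section{An explicit construction}\label{sec:explicit}

In characteristic zero, the random samples of Lemma~\ref{lem:columns} can be replaced by neighborhoods in an expander. This reduces a large correctable pattern to many patterns of constant size.

Call $F\subseteq[m]\times[n]$ \emph{$(\rho_1,\rho_2)$-good} if, for some $s$ and $t$, there are complex matrices $A,B$ with at most $\rho_1ms$ and $\rho_2nt$ rows such that $N_{F^{(s,t)}}(A,B)=0$. By using independent copies of the codes, we may replace $s$ and $t$ with any multiples. A pattern correctable for $T_{m\times n}(a,b,0)$ in characteristic zero is $(a/m,b/n)$-good.

\begin{lemma}\label{lem:scaling}
Let $V_1,\dots,V_N$ be subspaces of a finite-dimensional complex space $W$, and let $\beta_l\in\CC^b$. Suppose the map $\bigoplus_lV_l\to W\otimes\CC^b$ sending $(x_l)$ to $\sum_lx_l\otimes\beta_l$ is injective. Then for every $\gamma>0$ there is an inner product on $W$ in which the orthogonal projections onto the $V_l$ satisfy $\sum_l\pi_{V_l}\preceq(b+\gamma)I$.
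\end{lemma}

\begin{proof}
We may assume that some $V_l$ is nonzero. Append one-dimensional subspaces with suitable vectors $\beta_l$ until the map is bijective. This only increases the sum of the projections. Fix an inner product and a basis of each $V_l$. For $g\in SL(W)$, let $\Phi(g)$ be the sum over $l$ of the logarithm of the volume of the image under $g$ of the basis of $V_l$. The map $g\otimes I$ has determinant $1$, so the Hadamard--Fischer inequality shows that $\Phi$ is bounded below.

The function $\Phi$ is smooth on the complete manifold $SU(W)\backslash SL(W)$, so its gradient takes arbitrarily small values. For traceless Hermitian $H$, the derivative of $\Phi(e^{xH}g)$ at $x=0$ is $\tr(H\sum_l\pi_{gV_l})$. The traceless part of $\sum_l\pi_{gV_l}$ can therefore be made arbitrarily small, while its trace equals $b\dim W$. Pull back the inner product by such a $g$.
\end{proof}

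\begin{lemma}\label{lem:expander}
Take a $D$-regular multigraph on $[n]$ whose normalized nontrivial eigenvalues are at most $\mu$ in absolute value. For a vertex $v$, let $F^v$ be the $m\times D$ pattern whose columns are the columns of $F$ at the neighbors of $v$. If $F$ is $(\rho_1,\rho_2)$-good and $\eta>0$, then $F^v$ is $(\rho_1+\eta,\rho_2+3\eta)$-good for all but a $\mu^2/\eta^4$ fraction of the vertices $v$.
\end{lemma}

\begin{proof}
Let $s,t,A,B$ show that $F$ is good. Put $M=ms$ and $W=\ker A\subseteq\CC^M$, and let $W_j$ consist of the vectors of $W$ supported in column $j$ of $F^{(s,1)}$. Apply Lemma~\ref{lem:scaling} to $t$ copies of each $W_j$ and the columns of $B$. We get an inner product in which the average $\bar\pi$ of the $\pi_{W_j}$ satisfies $\bar\pi\preceq(\rho_2+\eta)I$.

Let $\pi^v$ be the average of $\pi_{W_j}$ over the neighbors $j$ of $v$. In the Frobenius norm, the eigenvalue bound gives $\Ex_v\|\pi^v-\bar\pi\|^2\le\mu^2M$. So all but a $\mu^2/\eta^4$ fraction of the vertices have $\|\pi^v-\bar\pi\|\le\eta^2\sqrt M$. For such $v$ and every $U\subseteq W$,
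\[
\frac1D\sum_{j\sim v}\dim(U\cap W_j)\le\tr(\pi_U\pi^v)\le(\rho_2+\eta)\dim U+\eta^2M .
\]
Choose $t'$ with $M+1\le\eta Dt'$ and consider $(F^v)^{(s,t')}$. By Proposition~\ref{prop:basic}(3), $A$ together with $\lceil(\rho_2+\eta)Dt'\rceil+M$ suitable row checks leaves a solution space of dimension at most $\eta^2MDt'$. By Lemma~\ref{lem:extra}(2), a further $\lfloor\eta M\rfloor$ column checks and $\lfloor\eta Dt'\rfloor$ row checks reduce it to zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
Put $\eta=\eps/6$. There are three ingredients.
\begin{itemize}
\item \emph{Outer codes.} There is $\delta=\delta(\eta)>0$ such that, over every fixed prime field and for every length $N$, one can construct in polynomial time a linear code with at most $\eta N$ checks and distance at least $\delta N$. Concatenated codes~\cite{Forney} give this for large $N$, and exhaustive search handles the remaining lengths.

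\item \emph{Expanders.} Fix $\mu$ with $2\mu^2/\eta^4<\delta^2$. For a suitable constant $D$ there are explicit $D$-regular multigraphs with eigenvalue bound $\mu$ on any number of vertices; see~\cite{Alon}. Take one on $[m]$ and one on $[n]$.

\item \emph{Inner codes.} Round $a/m$ and $b/n$ up to multiples $\rho_1,\rho_2$ of $\eta$. There are finitely many such pairs and finitely many $D\times D$ patterns. So a single $s=s(\eps)$ serves as both block sizes for all $(\rho_1+4\eta,\rho_2+4\eta)$-good $D\times D$ patterns. Correcting a pattern is a Zariski open condition. Hence, for each $(\rho_1,\rho_2)$, one pair of integer matrices with $\lfloor(\rho_1+4\eta)Ds\rfloor$ and $\lfloor(\rho_2+4\eta)Ds\rfloor$ rows corrects $G^{(s,s)}$ for all these patterns $G$. It still does so modulo every sufficiently large prime $p$. This finite list of matrices depends only on $\eps$.
\end{itemize}

Put $S=Ds$. The coordinates of the column code are the triples $(u,c,x)\in[m]\times[D]\times[s]$. Such a coordinate is stored in the row of the grid given by the $c$-th neighbor of $u$, so each row of the grid receives $S$ coordinates. For each $u$, impose the inner column checks on the coordinates $(u,\cdot,\cdot)$. For each $(c,x)$, impose the outer checks on the coordinates $(\cdot,c,x)$. The total number of checks is at most $(\rho_1+5\eta)mS\le(a+\eps m)S$. Define the row code in the same way.

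Let $E$ be correctable in characteristic zero, and let $X$ be a codeword supported in $E^{(S,S)}$. Group its entries into $S\times S$ blocks $X_{uv}$ by the first components $u\in[m]$ and $v\in[n]$ of their coordinates. The block $X_{uv}$ satisfies the inner checks. It is supported in $G^{(s,s)}$, where $G$ is the restriction of $E$ to the neighbors of $u$ and the neighbors of $v$.

Apply Lemma~\ref{lem:expander} to the columns and then to the rows. For all but a $2\mu^2/\eta^4<\delta^2$ fraction of the pairs $(u,v)$, the pattern $G$ is $(\rho_1+4\eta,\rho_2+4\eta)$-good, and so $X_{uv}=0$. Now fix a position inside the blocks. The entries at this position form a codeword of the product of the outer codes, of weight less than $\delta^2mn$. That codeword is zero, so $X=0$.
\end{proof}

\section{The field-size lower bound}\label{sec:lower}

We adapt the pigeonhole argument of~\cite{BDG,AGLlower}. The rows are repeated so that the additional column checks do not help.

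\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Fix $R\subseteq[n]$ with $|R|=2k+2$, and put $s=b-k-1\ge0.98b$. Choose greedily a family $\mathcal S$ of $s$-subsets of $[n]\setminus R$ in which distinct members satisfy $|S\setminus S'|\ge k+1$, that is, $|S\cap S'|\le b-2k-2$. Using $n\ge2b$ and $k\le b/100$,
\[
|\mathcal S|\ge\frac{\binom{n-2k-2}{s}}{\binom bk\binom nk}\ge\frac{(n/b)^{s}}{(10^4e^2\,n/b)^{b/100}}\ge(n/b)^{0.8b}.
\]
Since $2k+2\le4k$, it suffices to show that $q^{2k+2}\ge|\mathcal S|$. Suppose not.

Let $(A,B)$ be the instantiation. As $|S\cup R|=b+k+1$, each $S\in\mathcal S$ has a nonzero vector $w_S\in\ker B$ supported in $S\cup R$. Two of them, $w_S$ and $w_{S'}$, agree on $R$. The vectors $w_1=w_S$, $w_2=-w_{S'}$ and $w_3=w_{S'}-w_S$ sum to zero. They are supported in
\[
E_1=S\cup R,\qquad E_2=S'\cup R,\qquad E_3=S\cup S' .
\]
If $w_3=0$, then $w_1$ has weight at most $b$. For a nonzero $x\in\ker A$, the codeword $xw_1^\top$ is then supported in $b$ columns. Such a pattern is correctable, a contradiction. So all three vectors are nonzero.

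Take disjoint sets $I_1,I_2,I_3$ of $a$ rows each, and let $E=\bigcup_lI_l\times E_l$. Since $3a>2(a+k)$, there are vectors $x_l$ supported in $I_l$, not all zero, with $Ax_1=Ax_2=Ax_3$. Then $\sum_lx_lw_l^\top$ is a nonzero codeword supported in $E$.

It remains to show that $E$ is correctable for $T_{m\times n}(a,b,0)$. Let the $i$-th column check add up the $i$-th rows of $I_1,I_2,I_3$. To define the row checks, split $R$ into halves $R_1,R_2$ and take disjoint sets $J_1,J_2\subseteq[b]$ of size $k+1$. Assign unit vectors of $\F^b$ to the columns so that $R_1,R_2,S,S'$ receive, bijectively, those indexed by $J_1$, $J_2$, $[b]\setminus J_1$, $[b]\setminus J_2$. This can be done consistently because $|S\cap S'|\le b-2k-2$. The other columns are arbitrary.

Consider three words of this row code that sum to zero and are supported in $E_1,E_2,E_3$. The checks in $J_1$ force the first to vanish on $R_1$, and those in $J_2$ force the second to vanish on $R_2$. The two are opposite on $R$, so both vanish there. The vectors assigned to $S$ are independent, as are those assigned to $S'$, so all three words are zero. Thus $E$ is correctable, a contradiction.
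\end{proof}

\section{Open problems}\label{sec:open}
\begin{enumerate}
\item On square grids, the best possible $\log q$ lies between $\Omega(1/\eps)$ and $O(\eps^{-2}\log(1/\eps))$. What is the right order, and is it the same for all shapes?

\item Can the bound on the number of erasures per line be removed from Theorem~\ref{thm:sparse}? That is, for constant $a,b,h$, does some instantiation of $T_{m\times n}(a+1,b+1,h)$ over a field of polynomial size cover $T_{m\times n}(a,b,h)$? Our proof loses control when an exceptional line contains many erasures.

\item Theorems~\ref{thm:main}--\ref{thm:sparse} are probabilistic. Can one find explicit scalar codes with these guarantees? A version of Lemma~\ref{lem:expander} in characteristic $2$ would already give explicit binary array codes.

\item Does Theorem~\ref{thm:main} extend to products of three or more codes? There are then up to $2^{n^3}$ patterns or more, but only $O(n^2)$ random coefficients.
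\end{enumerate}

\appendix

\section{Related work}\label{sec:related}

The survey~\cite{BG} describes what is known about exactly MR codes. Fields of polynomial size suffice for $T_{m\times n}(1,1,h)$ when $m$ and $h$ are constants~\cite{BDGgrid}.

The closest earlier results concern one column check. MR codes for $T_{m\times n}(1,b,0)$ correspond to higher order MDS codes and to optimal list decoding with lists of size $m-1$~\cite{BGM}. Guo and Zhang~\cite{GZ} showed that a small loss in rate avoids exponential fields for the list-decoding problem. Alrabiah, Guruswami and Li~\cite{AGL} reached fields of constant size for random linear codes. Brakensiek, Dhar, Gopi and Zhang~\cite{BDGZ} did so for algebraic geometry codes, and developed relaxed versions of higher order MDS codes and MR tensor codes. The idea of paying with rate comes from these papers. They add no column checks, but their field sizes are exponential in $m$.

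The theory of local properties~\cite{LMS} treats constraints on a bounded number of codewords, which corresponds to codewords of bounded rank here. Brakensiek, Chen, Dhar and Zhang~\cite{BCDZ} relate correctable patterns to products of folded Reed--Solomon codes, with folding polynomial in $m$ and $n$. They obtain a test for correctability that is conditional on a maximality conjecture, which Tyomkyn~\cite{Tyomkyn} has since refuted. Pfister, Sprumont and Z\'emor~\cite{PSZ} show that tensor codes achieve capacity for random erasures. Our guarantees hold for all correctable patterns at once.

Several of our tools are borrowed. Sorting matrices by rank in a union bound appears in the study of robustly testable products~\cite{KP}. Reusing one hash function on successive blocks, as in Lemma~\ref{lem:main}, is the standard way to extract from block sources~\cite{Zuckerman}. Lemma~\ref{lem:count}(2) follows the sparse-basis count of~\cite{GRW}, and Lemma~\ref{lem:sample} is a form of Karger's sampling lemma~\cite{Karger}. The monotonicity of maximizers in Lemma~\ref{lem:columns} is due to Topkis~\cite{Topkis}, and Lemma~\ref{lem:scaling} is an instance of the Kempf--Ness argument~\cite{KN}. The row and column codes of Section~\ref{sec:explicit} are built as in~\cite{AEL}. That construction was used in~\cite{JS,GGH} to obtain local properties of random codes explicitly.

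\section{More proofs}\label{sec:more}

\begin{proof}[Proof of Proposition~\ref{prop:basic}]
(1) An instantiation corrects $F$ exactly when $\Gamma$ is injective on $K_F(A,B)$. Such a $\Gamma$ exists exactly when $N_F(A,B)\le h$. Adding a cell adds one unknown to a homogeneous linear system.

(2) The matrices whose $j$-th column lies in $U[F_j]$ for every $j$ form a space of dimension $\phi_F(U)$. The map $X\mapsto XB^\top$ sends this space into $U^b$, and its kernel lies in $K_F(A,B)$.

(3) Let $g$ be the maximum; taking $U=0$ shows that $g\ge0$. Consider the matrices $X$ of rank $d$ that are supported in $F$ and satisfy $AX=0$. Their column spaces $U$ range over a set of dimension at most $md$. For a given $U$, they range over a set of dimension at most $\phi_F(U)\le g+bd$. For a given $X$, the matrices $B$ with $b+m$ rows and $XB^\top=0$ form a space of dimension $(b+m)(n-d)$. So the pairs $(X,B)$ with $X\in K_F(A,B)$ form a variety of dimension at most
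\[
\max_d\,\bigl[md+g+bd+(b+m)(n-d)\bigr]=g+(b+m)n .
\]
The matrices $B$ form a space of dimension $(b+m)n$, so the fiber over some $B$ has dimension at most $g$.
\end{proof}

\end{document}
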